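# The Pak–Petrov hidden symmetry by row and column operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pak and Petrov proved that a partition function of weighted lozenge tilings, or equivalently of disjoint lattice paths with weights $1/(x_i+y_j)$, is symmetric in the $x_i$. We give a short, self-contained proof of their Main Theorem in full generality. The partition function is a determinant, and one block row operation followed by one block column operation exchanges $x_i$ and $x_{i+1}$ in its matrix.

## 1. The theorem

Let $V=\{1,\dots,m\}\times\{1,\dots,n\}$ be a grid of cells in matrix coordinates, so that $(1,1)$ is the top left cell. A *step* goes up, $(i,j)\to(i-1,j)$, or right, $(i,j)\to(i,j+1)$. A *path* is a sequence of one or more cells joined by steps.

Fix integers $0\le a_j,b_j\le m$ with $a_1+\dots+a_n=b_1+\dots+b_n=k$. The bottom $a_j$ cells of column $j$ are *sources*, and its top $b_j$ cells are *sinks*. A cell may be both. Thus, within each column,

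$$\text{every cell below a source is a source, and every cell above a sink is a sink.}\tag{$*$}$$

Number the sources $A_1,\dots,A_k$ and the sinks $B_1,\dots,B_k$ from left to right, and within a column from top to bottom. Put

$$F=\sum_{\Upsilon}\ \prod_{(i,j)\in\Upsilon}\frac1{x_i+y_j},$$

where $\Upsilon=(\gamma_1,\dots,\gamma_k)$ runs over all families of pairwise disjoint paths $\gamma_r:A_r\to B_r$.

**Theorem 1** (Pak–Petrov [PP, Main Theorem 3.3]). *The function $F$ is symmetric in $x_1,\dots,x_m$.*

### Previous proofs

The case of the hexagon is due to Morales, Pak and Panova [MPP, proof of Theorem 3.10], who used factorial Schur functions.

The only earlier proof of the full theorem that I know is in [PP, §3]. It cuts two adjacent rows of a path family into rectangles that depend on the family. It then evaluates the sum over each rectangle by a telescoping identity. Finally, one must check that the local configurations which would obstruct this decomposition do not occur.

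Pak and Petrov also give algebraic proofs of two special cases [PP, §4]. These use the Lindström–Gessel–Viennot lemma, a formula for single paths in a quotient of a polynomial ring, and, in one case, a Vandermonde-type evaluation. They note in [PP, §5.2] that the Yang–Baxter equation of Bump, McNamara and Nakasuji [BMN] also gives their two-row lemma, with the boundary conditions still to be checked.

### What is new

The proof in Section 2 obtains the symmetry from the single $2\times2$ block computation (2). It needs no decomposition into rectangles, no summation identity, no formula for single paths and no Yang–Baxter equation. It does not use the Lindström–Gessel–Viennot lemma either. Only elementary properties of determinants are assumed.

Section 3, which is not needed for the proof, records a by-product: a formula for $F$ in which the $x_i$ occur only through symmetric polynomials.

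The tools are classical. Step 1 below is an instance of the Kasteleyn–Percus determinant [Ka, Pe], and is proved here for completeness. Kuperberg [Ku] studies such matrices under row and column operations. Exchanging diagonal entries of a triangular matrix by a unipotent conjugation is familiar from birational Weyl group actions [BK, NY]. The observation made here is that $(*)$ is just the condition that lets this conjugation act on the Kasteleyn–Percus matrix of the region.

## 2. Proof of Theorem 1

The product $\prod_{(i,j)\in V}(x_i+y_j)$ is symmetric in $x$, so it suffices to prove the symmetry of

$$Z=F\prod_{(i,j)\in V}(x_i+y_j)=\sum_\Upsilon\ \prod_{(i,j)\notin\Upsilon}(x_i+y_j).$$

Define a matrix $K$, with rows and columns indexed by the cells, by

$$K_{uv}=\begin{cases}x_i+y_j&\text{if }u=v=(i,j),\\ -1&\text{if }u\to v\text{ is a step},\\ 0&\text{otherwise.}\end{cases}$$

Let $M$ be obtained from $K$ by deleting the rows of the sinks and the columns of the sources.

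### Step 1. The partition function is a determinant

We show that

$$\det M=\pm Z.\tag{1}$$

First, any $k$ disjoint paths from the sources to the sinks join $A_r$ to $B_r$ for every $r$. Indeed, sweep the grid from left to right, listing from top to bottom the paths that meet the current column. Right steps preserve the order of this list. By $(*)$, the paths that start in a column are the lowest ones there, and those that end in it are the highest. So the list is a queue, and the $r$-th path to enter is the $r$-th to leave.

Now, for each $r$, replace row $B_r$ of $K$ by the row with $1$ in column $A_r$ and zeros elsewhere. The resulting matrix has determinant $\pm\det M$. The nonzero terms of this determinant correspond to the permutations of $V$ that send each $B_r$ to $A_r$, and either fix each other cell or move it by one step.

Remove the arrows $B_r\mapsto A_r$ from such a permutation. Since steps cannot form a cycle, what remains consists of fixed cells and $k$ disjoint paths from the sources to the sinks. Hence these permutations are exactly the families $\Upsilon$, with each path closed up into its own cycle. A path with $\ell$ steps contributes the sign $(-1)^\ell$ and $\ell$ entries $-1$, which cancel. Each cell $(i,j)\notin\Upsilon$ contributes $x_i+y_j$. This proves (1).

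### Step 2. Exchanging $x_i$ and $x_{i+1}$

Group the cells by their first coordinate. Then $K$ has diagonal blocks $D_1,\dots,D_m$, blocks $-I$ just below the diagonal, and zero blocks elsewhere. Here $D_i=x_iI+Y$, where the $n\times n$ matrix $Y$ depends on neither $i$ nor $x$.

Fix $i<m$ and put $d=x_i-x_{i+1}$, so that $D_i=D_{i+1}+dI$. Apply the following two operations to $K$, in this order.

- **(R)** For every $j$, add $d$ times row $(i+1,j)$ to row $(i,j)$.
- **(C)** For every $j$, subtract $d$ times column $(i,j)$ from column $(i+1,j)$.

Block row $i+1$ and block column $i$ vanish outside the four blocks with indices in $\{i,i+1\}$. So only these four blocks can change:

$$
\begin{pmatrix}D_i&0\\-I&D_{i+1}\end{pmatrix}
\ \xrightarrow{\ \mathrm{(R)}\ }\
\begin{pmatrix}D_{i+1}&dD_{i+1}\\-I&D_{i+1}\end{pmatrix}
\ \xrightarrow{\ \mathrm{(C)}\ }\
\begin{pmatrix}D_{i+1}&0\\-I&D_i\end{pmatrix}.
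\tag{2}
$$

The result is $K$ with $x_i$ and $x_{i+1}$ exchanged.

By $(*)$, if row $(i,j)$ is kept in $M$, then so is row $(i+1,j)$. Likewise, if column $(i+1,j)$ is kept in $M$, then so is column $(i,j)$. Thus (R) and (C) act on $M$ by adding multiples of its own rows and columns to others, which preserves $\det M$. So $Z$ is invariant under every exchange $x_i\leftrightarrow x_{i+1}$, and is therefore symmetric. ∎

**Example.** Let $m=n=2$, with one source $(2,1)$ and one sink $(1,2)$. The rows of $M$ are $(1,1),(2,1),(2,2)$, its columns are $(1,1),(1,2),(2,2)$, and

$$M=\begin{pmatrix}x_1+y_1&-1&0\\-1&0&-1\\0&-1&x_2+y_2\end{pmatrix},\qquad -\det M=(x_1+y_1)+(x_2+y_2)=Z.$$

Add $x_1-x_2$ times the second row to the first. Then subtract $x_1-x_2$ times the second column from the third. This exchanges $x_1$ and $x_2$ in $M$.

## 3. A by-product: a visibly symmetric formula

The matrix $Y$ above has diagonal $y_1,\dots,y_n$, entries $-1$ just above the diagonal, and zeros elsewhere. Let $e_r$ be the $r$-th elementary symmetric polynomial in $x_1,\dots,x_m$. Let $C$ be the $m\times m$ companion-type matrix with entries $-1$ just below the diagonal, last column $(e_m,\dots,e_1)^{\mathsf T}$, and zeros elsewhere.

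**Proposition 2.** *Let $M'$ be obtained from $C\otimes I_n+I_m\otimes Y$ by deleting the rows of the sinks and the columns of the sources. Then*

$$F=\pm\frac{\det M'}{\prod_{(i,j)\in V}(x_i+y_j)}.$$

*Proof.* We have $K=X\otimes I_n+I_m\otimes Y$, where $X$ is the bidiagonal matrix with diagonal $x_1,\dots,x_m$ and entries $-1$ just below it. We use the classical change from the Newton basis to the monomial basis (see [dB] for background).

The standard basis vectors $v_1,\dots,v_m$ satisfy $(x_iI-X)v_i=v_{i+1}$, where $v_{m+1}=0$. So the vectors $f_i=(-X)^{i-1}v_1$, for $1\le i\le m$, are the columns of an upper unitriangular matrix $S$. We have $Xf_i=-f_{i+1}$ for $i<m$. Expanding $\prod_i(x_iI-X)\,v_1=0$ gives $Xf_m=\sum_{r=1}^m e_rf_{m+1-r}$. Hence $S^{-1}XS=C$, and

$$(S^{-1}\otimes I_n)\,K\,(S\otimes I_n)=C\otimes I_n+I_m\otimes Y.$$

The left factor adds to row $(i,j)$ multiples of the rows $(i',j)$ with $i'>i$. The right factor adds to column $(i,j)$ multiples of the columns $(i',j)$ with $i'<i$. By $(*)$, both restrict to unitriangular operations on $M$. Therefore $\det M'=\det M$, and (1) completes the proof. ∎
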